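\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[text={15.5cm,23cm},centering]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ag}{\mathfrak{g}}
\newcommand{\ah}{\mathfrak{h}}
\newcommand{\am}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bq}{\boldsymbol{q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ISO}{ISO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short derivation of the classical dynamical $r$-matrices\\
of gauge-fixed ISO(2,1)-Chern-Simons theory}
\author{Claude}
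\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meusburger and Sch\"onfeld described the Dirac bracket on the moduli space of
flat $\ISO(2,1)$-connections on a punctured surface by solutions of the
classical dynamical Yang-Baxter equation. We give a short proof of their
results. The dynamical $r$-matrix is read off from the brackets of the gauge
fixing conditions with each other, and the Jacobi identity away from the
constraint surface follows by adding a puncture. The reduction to two standard
solutions comes from a linear equation. This equation also shows that the
hyperbolic standard solution involves $\coth$ in place of $\tanh$.
\end{abstract}

\section{Introduction}

The moduli space of flat $G$-connections on a surface of genus $g$ with $n$
punctures is the phase space of Chern-Simons theory. For $G=\ISO(2,1)$ it
describes point particles in (2+1)-gravity \cite{Witten}. Fock and Rosly
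\cite{FR} obtain its Poisson structure by imposing constraints on a bracket on
$G^{n+2g}$ that is built from a classical $r$-matrix. Meusburger and
Sch\"onfeld \cite{MS11,MS} fixed the gauge freedom of this system with
conditions on two punctures. They found that the $r$-matrix is then replaced by
a solution of the classical dynamical Yang-Baxter equation (CDYBE). Their first
main result is the following.

\begin{theorem*}
For every admissible gauge fixing, the Dirac bracket is the restriction of a
Poisson structure on $U\times G^{n-2+2g}$, where $U\subset\RR^2$ is the range
of two dynamical variables. This Poisson structure is determined uniquely by a
solution of the CDYBE on $U$.
\end{theorem*}

Their second main result compares different gauge fixings.

\begin{theorem*}
The solutions obtained from different gauge fixings are related by dynamical
$G$-valued transformations. Wherever the product of the two gauge-fixed
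holonomies is not parabolic, they are locally equivalent to one of two standard
solutions, one for each conjugacy class of Cartan subalgebras.
\end{theorem*}

The proof in \cite{MS} inverts a $12\times12$ Dirac matrix, tests the Jacobi
identity in components and integrates a system of differential equations. The
shortest alternative known to us is due to Xu \cite{Xu}, who works in greater
generality. He replaces the Dirac bracket by the reduction of a fusion product
of quasi-Poisson manifolds \cite{AKM}, decomposes the bivector along a
cross-section, and extracts the CDYBE from Schouten brackets sorted by
bidegree. \'Alvarez \cite{Alvarez} interprets Xu's bracket as a fibred product
of Lie algebroids. Morales Parra and Schroers \cite{MPS} solve the CDYBE for
the Lie algebras of three-dimensional gravity.

Our proof needs no quotient, no reduction theorem and no Schouten calculus. It
quotes only the theorems of Fock and Rosly and of Dirac, which are needed to
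pose the problem, and it rests on three observations.
\begin{enumerate}
\item For suitably normalised gauge fixing conditions $\chi^\mu$, the
  antisymmetric part of the dynamical $r$-matrix is the matrix of their
  brackets with each other. In particular it does not depend on $n$ or $g$.
\item If one puncture is added, the constraint can be solved for its holonomy,
  and the constraint surface becomes all of $U\times G^{n-2+2g}$. The Jacobi
  identity on this larger space is therefore an instance of Dirac's theorem.
  The Leibniz rule turns it into the CDYBE.
\item Up to a twist, the $r$-matrix is determined by a linear equation whose
  coefficients involve only the product of the two holonomies. This gives the
  standard solutions without integration.
\end{enumerate}

Several ingredients are borrowed. The splitting of a tangent space into slice
and orbit directions, the cancellation of the mixed terms in
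Theorem~\ref{thm:dirac}, and the view of dynamical transformations as changes
of slice are all found in \cite{Xu}. Lemma~\ref{lem:fr} restates known
identities from \cite{FR,AKM}, for which we include short proofs. Correcting a
function by multiples of the constraints is a textbook device \cite{HT}, and
dynamical $r$-matrices were derived from Dirac brackets in \cite{FGP}. The
standard solutions are real forms of the trigonometric $r$-matrices of
\cite{EV}, and their relation to group-valued moment maps appears in the
cross-section theorem of \cite{AKM}.

The second theorem holds as stated above, but the explicit hyperbolic solution
given in \cite{MS} has to be amended: gauge fixing produces $\coth$, never
$\tanh$. We refer throughout to the arXiv version of \cite{MS} of March 2012.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:background}
describes the constrained system. The first theorem is proved in
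Section~\ref{sec:fixing} (Theorems~\ref{thm:dirac} to~\ref{thm:main}) and the
second in Section~\ref{sec:trafos} (Theorems~\ref{thm:related}
and~\ref{thm:standard}). Section~\ref{sec:outlook} concludes.

\section{Notation and conventions}
\label{sec:notation}

Let $G=\SO_+(2,1)\ltimes\RR^3$. An element $(u,b)$ has Lorentz part $u$ and
translation part $b$. Every $u\neq1$ fixes exactly one line pointwise, its
axis, and is called elliptic, parabolic or hyperbolic if the axis is timelike,
lightlike or spacelike. The centraliser of $u$ in $\SO_+(2,1)$ is the
one-parameter group that fixes this axis pointwise.

The Lie algebra $\ag$ has the basis $\{T_\mu\}=\{J_a,P_a\}_{a=0,1,2}$, with
\[
 [J_a,J_b]=\varepsilon_{ab}{}^cJ_c,\qquad
 [J_a,P_b]=\varepsilon_{ab}{}^cP_c,\qquad [P_a,P_b]=0 .
\]
Here $\varepsilon_{012}=1$, Latin indices are moved with
$\eta=\mathrm{diag}(1,-1,-1)$, and repeated indices are summed. The invariant
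form is $\langle J_a,P_b\rangle=\eta_{ab}$,
$\langle J_a,J_b\rangle=\langle P_a,P_b\rangle=0$. We put
$\xi\wedge\zeta=\xi\oo\zeta-\zeta\oo\xi$ and
\[
 r_0=P_a\oo J^a,\qquad t=\tfrac12(P_a\oo J^a+J^a\oo P_a),\qquad
 [[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}] .
\]
The tensor $r_0$ satisfies $[[r_0,r_0]]=0$. All $r$-matrices below have the
form $r=t+\Lambda$ with $\Lambda$ antisymmetric. We associate with $\Lambda$
the skew operator
$\hat\Lambda\xi=\Lambda^{\mu\nu}\langle T_\mu,\xi\rangle T_\nu$.

On a product of copies of $G$, simultaneous conjugation
$Y\mapsto e^{-\tau\xi}Ye^{\tau\xi}$ is generated by vector fields $\rho_\xi$
with $[\rho_\xi,\rho_\zeta]=\rho_{[\xi,\zeta]}$. We write
$\rho_\mu=\rho_{T_\mu}$, and for $Z\in\ag^{\oo l}$ we set
\[
 Z(F_1,\dots,F_l)=Z^{\mu_1\dots\mu_l}\,\rho_{\mu_1}F_1\cdots\rho_{\mu_l}F_l .
\]
A function has \textbf{degree $d$} if it is a polynomial of degree at most $d$
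in the translation parts, with coefficients that are smooth in the Lorentz
parts. Left and right derivatives along $J_a$ preserve the degree, and those
along $P_a$ lower it by one.

\section{Background: the constrained system}
\label{sec:background}

\subsection{The Fock-Rosly bracket}

A point of $G^{n+2g}$ is a tuple of holonomies
$(M_1,\dots,M_n,A_1,B_1,\dots,A_g,B_g)$. The moduli space consists of the
solutions of $C=1$ up to conjugation, where
\[
 C=(B_gA_g^{-1}B_g^{-1}A_g)\cdots(B_1A_1^{-1}B_1^{-1}A_1)\,M_n\cdots M_1
\]
and the $M_i$ lie in fixed conjugacy classes $\mathcal C_i$. Each holonomy $Y$
has two \emph{ends} $R^Y$ and $L^Y$, at which $\xi\in\ag$ acts by
$Y\mapsto Ye^{\tau\xi}$ and $Y\mapsto e^{-\tau\xi}Y$. We number the ends
$e=1,\dots,m$ in the order
\[
 R^{M_1},L^{M_1},\dots,R^{M_n},L^{M_n},\;
 R^{A_1},R^{B_1},L^{A_1},L^{B_1},\dots,R^{A_g},R^{B_g},L^{A_g},L^{B_g}.
\]
Define $\nabla_eF\in\ag$ by letting $\langle\nabla_eF,\xi\rangle$ be the
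derivative of $F$ under the action of $\xi$ at $e$. Then
$\rho_\xi F=\sum_e\langle\nabla_eF,\xi\rangle$. For $r=t+\Lambda$, the
Fock-Rosly bracket is
\begin{equation}\label{eq:fr}
 \{F,H\}_r=\{F,H\}_t+\Lambda(F,H),\qquad
 \{F,H\}_t=\tfrac12\sum_{e<e'}\bigl(\langle\nabla_eF,\nabla_{e'}H\rangle
 -\langle\nabla_{e'}F,\nabla_eH\rangle\bigr).
\end{equation}
It is normalised as in the component formulas of \cite{MS}.

\begin{theorem}[\cite{FR}]\label{thm:fr}
The bracket $\{\,,\}_{r_0}$ is a Poisson bracket on $G^{n+2g}$, and it is
tangent to the conjugacy classes of each $M_i$.
\end{theorem}

Formula \eqref{eq:fr} shows that $\{\,,\}_t$ is invariant under conjugation and
lowers the total degree by one. It also shows that
\begin{equation}\label{eq:mixed}
 \{F,H\}_t=t(F,H)\quad
 \text{if $F$ depends only on $M_1,M_2$ and $H$ only on the other holonomies.}
\end{equation}
We need two further identities. We write $\Jac(F_1,F_2,F_3)$ for the cyclic sum
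of $\{F_1,\{F_2,F_3\}\}$.

\begin{lemma}\label{lem:fr}\leavevmode
\begin{enumerate}
\item For every $r=t+\Lambda$, the bracket $\{\,,\}_r$ satisfies
  $\Jac(F_1,F_2,F_3)=[[r,r]](F_1,F_2,F_3)$.
\item Let $f$ be a function on $G$, and define its gradient $a\in\ag$ at $C$ by
  $\langle a,\xi\rangle=\frac{\dd}{\dd\tau}\big|_0f(Ce^{\tau\xi})$. Then
  \begin{equation}\label{eq:moment}
   \rho_\xi f(C)=\langle a-\Ad_Ca,\xi\rangle,\qquad
   \{f(C),H\}_t=\tfrac12\,\rho_{a+\Ad_Ca}H .
  \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Expand $\Jac$ in powers of $\Lambda$. The linear part is the cyclic sum of
\[
 \Lambda^{\mu\nu}\rho_\mu F_1\,\bigl(\rho_\nu\{F_2,F_3\}_t
 -\{\rho_\nu F_2,F_3\}_t-\{F_2,\rho_\nu F_3\}_t\bigr),
\]
which vanishes by invariance. The quadratic part is the cyclic sum of
\[
 \Lambda^{\mu\nu}\Lambda^{\mu'\nu'}\rho_\mu F_1\,[\rho_\nu,\rho_{\mu'}]F_2\,
 \rho_{\nu'}F_3=[\Lambda_{12},\Lambda_{23}](F_1,F_2,F_3),
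\]
and so equals $[[\Lambda,\Lambda]](F_1,F_2,F_3)$. Since $t$ is invariant,
$[[r,r]]=[[t,t]]+[[\Lambda,\Lambda]]$. The difference of the two sides of the
claim is therefore independent of $\Lambda$. It vanishes for $r=r_0$ by
Theorem~\ref{thm:fr}.

2. Read the word $C$ from right to left. Say that a letter $Y$ starts at $R^Y$
and stops at $L^Y$, and that $Y^{-1}$ does the opposite. The first letter
starts at $1$, the last stops at $m$, and a letter that stops at $e<m$ is
followed by one that starts at $e+1$. Let $\langle a_e,\xi\rangle$ be the
derivative of $f(C)$ when $e^{\tau\xi}$ is inserted just after the letter that
stops at $e$. Put $a_e=0$ if there is no such letter, and $a_0=a$. Then
$a_m=\Ad_Ca$ and $\nabla_ef(C)=a_{e-1}-a_e$. The sums over $e$ telescope. This
gives the first formula, and also
\[
 2\{f(C),H\}_t=\sum_e\langle a_0+a_m,\nabla_eH\rangle
 -\sum_e\langle a_{e-1}+a_e,\nabla_eH\rangle .
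\]
Group the last sum by letters. A letter $W$ that starts at $e$ and stops at
$e'$ contributes
$\langle a_{e-1},\nabla_eH\rangle+\langle a_{e'},\nabla_{e'}H\rangle$. This is
zero, because $a_{e'}=\Ad_Wa_{e-1}$ and $\nabla_{e'}H=-\Ad_W\nabla_eH$.
\end{proof}

\subsection{Constraints and gauge fixing conditions}

\begin{theorem}[\cite{Dirac,HT}]\label{thm:diracgen}
Let $c_1,\dots,c_l$ be functions on a Poisson manifold such that
$D=(\{c_i,c_j\})$ is invertible on their common zero set $\Sigma$. Then
$\Sigma$ is a submanifold, and the restriction to $\Sigma$ of
\[
 \{F,H\}_D=\{F,H\}-\{F,c_i\}(D^{-1})_{ij}\{c_j,H\}
\]
depends only on $F|_\Sigma$ and $H|_\Sigma$ and is a Poisson bracket on
$\Sigma$.
\end{theorem}

Let $n\geq2$ and $k=n-2+2g$. We apply this theorem to $\{\,,\}_{r_0}$ on
$X\times N$, where
\[
 X=\mathcal C_1\times\mathcal C_2,\qquad N=G^k .
\]
The classes $\mathcal C_3,\dots,\mathcal C_n$ can be imposed afterwards by
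restriction. The constraints $\phi_1,\dots,\phi_6$ are the coordinates of $C$
in a chart centred at $1$.

Put $\Phi=M_2M_1$. The \textbf{dynamical variables} $s^1=\psi$ and $s^2=\alpha$
are conjugation invariant functions of $(M_1,M_2)$, of degree $0$ and $1$
respectively, which locally are functions of $\Phi$. The trace functions used
in \cite{MS} are of this kind. We write $\partial_i=\partial/\partial s^i$.

\begin{definition}\label{def:admissible}
Six functions $\chi_1,\dots,\chi_6$ of $(M_1,M_2)$, with common zero set $S$ in
$X$, form an \textbf{admissible gauge fixing} if
\begin{enumerate}
\item[a)] $\chi_1,\chi_2,\chi_3$ have degree $0$ and $\chi_4,\chi_5,\chi_6$
  have degree $1$,
\item[b)] the matrix $K=(\rho_\mu\chi_l)$ is invertible on $S$,
\item[c)] $(\psi,\alpha)$ maps $S$ diffeomorphically onto an open set
  $U\subset\RR^2$.
\end{enumerate}
We denote the inverse map by $\sigma:U\to S$, and the constraint surface by
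$\Sigma=(S\times N)\cap\{C=1\}$.
\end{definition}

These are the assumptions of \cite[Sections 3.5 and 4.1]{MS}. As we shall see,
the Dirac matrix is invertible exactly where $K$ is. By a), $K$ is block
triangular with diagonal blocks of degree $0$. So $\det K$ depends only on the
Lorentz parts, and we always work over the open set of Lorentz parts where it
is non-zero. Under Dirac's hypothesis this discards no point of $\Sigma$.

\begin{lemma}\label{lem:slice}
On $S$, the Lorentz parts $u_1,u_2$ of $M_1,M_2$ have no common fixed vector
other than $0$. The set $U$ has the form $I\times\RR$, the Lorentz parts of
$\sigma$ depend only on $\psi$, and its translation parts are affine in
$\alpha$.
\end{lemma}

\begin{proof}
The translations along a common fixed vector would stabilise $(M_1,M_2)$,
contrary to b). In particular $u_1,u_2\neq1$. Conjugating $M_1$ and $M_2$ by
independent translations thus sweeps out a four-dimensional affine space in
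$X$. The conditions $\chi_4=\chi_5=\chi_6=0$ cut out of it an affine subspace
of positive dimension, which lies in $S$. There $\psi$ is constant, so $\alpha$
is affine and, by c), injective. The subspace is therefore a line on which
$\alpha$ takes every real value. By c) it is a whole level set of $\psi$ in
$S$.
\end{proof}

The set $U$ is all of $\RR^2$ when $\psi$ takes every real value on $S$. This
need not happen, and the example in \cite[Section 4.3]{MS} has a pole at
$\psi=0$.

\section{Gauge fixing and the classical dynamical Yang-Baxter equation}
\label{sec:fixing}

\subsection{The form of the Dirac bracket}

\begin{definition}\label{def:data}
\textbf{Dynamical data} $(r,x)$ on $U$ are smooth maps
$r=t+\Lambda:U\to\ag\oo\ag$ and $x_1,x_2:U\to\ag$. They determine a bivector on
$U\times N$ through
\begin{equation}\label{eq:star}
 \{\psi,\alpha\}_*=0,\qquad \{s^i,F\}_*=\rho_{x_i}F,\qquad
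 \{F,H\}_*=\{F,H\}_{r(s)}\qquad\forall F,H\in C^\infty(N).
\end{equation}
The data are \textbf{graded} if
\[
 r=P_a\oo J^a-V^{bc}P_b\wedge J_c+\varepsilon^{bcd}m_d\,P_b\oo P_c,\qquad
 x_1=q_\psi^aP_a,\qquad x_2=q_\alpha^aJ_a+q_\theta^aP_a,
\]
where $V,\bq_\psi,\bq_\alpha$ depend only on $\psi$, and
$\boldsymbol m,\bq_\theta$ are affine in $\alpha$.
\end{definition}

For graded data, \eqref{eq:star} is the bracket of \cite[Theorem 4.5]{MS}. The
condition $\bq_\psi\wedge\bq_\alpha=0$ stated there means $[x_1,x_2]=0$ and is
part of Theorem~\ref{thm:main} below.

We normalise the gauge fixing conditions by setting
$\chi^\mu=\chi_l\,(K^{-1})^{l\mu}$. These functions vanish on $S$ and satisfy
$\rho_\nu\chi^\mu=\delta^\mu_\nu$ there.

\begin{theorem}\label{thm:dirac}
For an admissible gauge fixing, the Dirac bracket on
$\Sigma\subset U\times N$ is the restriction of \eqref{eq:star}, with the data
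\begin{equation}\label{eq:data}
 r=t+\{\chi^\mu,\chi^\nu\}_t\;T_\mu\oo T_\nu,\qquad
 x_i=\{\chi^\mu,s^i\}_t\;T_\mu
\end{equation}
evaluated at $\sigma(s)$. These data are graded and do not depend on $n$ or
$g$.
\end{theorem}

\begin{proof}
1. At $C=1$, formula \eqref{eq:moment} gives $\rho_\xi f(C)=0$ and
$\{f(C),H\}_{r_0}=\rho_aH$. So on $\Sigma$ the $\phi$'s commute with each
other, and their Hamiltonian vector fields are the $\rho_a$, with $a$ running
through a basis of $\ag$. The Dirac matrix and its inverse have the block forms
\[
 D=\begin{pmatrix}0&K'\\-K'^T&*\end{pmatrix},\qquad
 D^{-1}=\begin{pmatrix}*&*\\ *&0\end{pmatrix},
\]
where $K'$ is $K$ expressed in that basis. Hence every correction term in
Dirac's formula contains a bracket with some $\phi$.

For a function $F$ put $F'=F-\chi^\mu\rho_\mu F$. On $\Sigma$ we have $F'=F$
and $\rho_\nu F'=0$. For $F'$ and $H'$, both Dirac's correction and the second
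term in \eqref{eq:fr} therefore vanish, so that on $\Sigma$
\begin{align*}
 \{F,H\}_D=\{F',H'\}_t
 =\{F,H\}_t&-\rho_\mu F\,\{\chi^\mu,H\}_t-\{F,\chi^\nu\}_t\,\rho_\nu H\\
 &+\{\chi^\mu,\chi^\nu\}_t\,\rho_\mu F\,\rho_\nu H .
\end{align*}
If $F,H\in C^\infty(N)$, then by \eqref{eq:mixed} the two middle terms are
$-t(F,H)$ and $t(H,F)$. They cancel, which leaves $\{F,H\}_{r(s)}$. If $F=s^i$
and $H\in C^\infty(N)$, then $\rho_\mu F=0$, and only the third term survives.
It equals $\rho_{x_i}H$. Finally, $\{\psi,\alpha\}_D=\{\psi,\alpha\}_t$. This
vanishes by \eqref{eq:moment} for two punctures, since $\psi$ is locally a
function of $\Phi$ and $\alpha$ is invariant.

2. The diagonal blocks of $K$ have degree $0$, the block $(\rho_{P_a}\chi_l)$
with $l\leq3$ is zero, and the remaining block has degree $1$. Hence
$\chi^\mu$ has degree $0$ if $T_\mu$ is some $J_a$, and degree $1$ if it is
some $P_a$. The bracket lowers the total degree by one. So in \eqref{eq:data}
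the $JJ$-part of $r$ and the $J$-part of $x_1$ vanish. The $PP$-part of $r$ and
the $P$-part of $x_2$ have degree $1$, and all other parts have degree $0$. By
Lemma~\ref{lem:slice} the data are graded. Formula \eqref{eq:data} involves
only $M_1$ and $M_2$, so it does not depend on $n$ or $g$.
\end{proof}

\subsection{The Jacobi identity and the CDYBE}

We call dynamical data a \textbf{solution} if they satisfy the CDYBE
\begin{equation}\label{eq:cdybe}
 [[r,r]]=x_i^{(1)}\partial_ir_{23}-x_i^{(2)}\partial_ir_{13}
 +x_i^{(3)}\partial_ir_{12},
\end{equation}
where the superscript indicates the tensor factor, together with
\begin{equation}\label{eq:compat}
 [x_1,x_2]=0,\qquad \ad_{x_i}r+x_j\wedge\partial_jx_i=0\quad(i=1,2).
\end{equation}
For constant $x_i$, the conditions \eqref{eq:compat} say that the $x_i$ span an
abelian subalgebra under which $r$ is invariant, as in \cite{EV}. For graded
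data, the second condition has a $PP$-component for $i=1$, and a $PJ$- and a
$PP$-component for $i=2$. These are the three supplementary conditions of
\cite[Theorem 4.8]{MS}.

\begin{theorem}\label{thm:jacobi}
If $(r,x)$ is a solution, then $\{\,,\}_*$ is a Poisson bracket. For $k\geq2$
the converse holds, and the bracket determines the data.
\end{theorem}

\begin{proof}
As $\Jac$ is a trivector, it suffices to evaluate it on $\psi$, $\alpha$ and
functions on $N$. In each double bracket we first treat the data as constant.
We then add the terms in which the outer bracket differentiates the data, using
$\{F,f(s)\}_*=-\partial_jf\,\rho_{x_j}F$. This gives
\begin{align*}
 \Jac(\psi,\alpha,F)&=\rho_{[x_1,x_2]}F,\\
 \Jac(s^i,F,H)&=\rho_{x_i}\{F,H\}_*-\{\rho_{x_i}F,H\}_*-\{F,\rho_{x_i}H\}_*\\
  &=(\ad_{x_i}r)(F,H)+(x_j\wedge\partial_jx_i)(F,H),\\
 \Jac(F_1,F_2,F_3)&=[[r,r]](F_1,F_2,F_3)
  -\sum_{\text{cyclic}}\rho_{x_i}F_1\cdot(\partial_ir)(F_2,F_3).
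\end{align*}
The second formula uses the invariance of $\{\,,\}_t$, and the third uses
Lemma~\ref{lem:fr}. The right-hand sides are the equations \eqref{eq:compat}
and \eqref{eq:cdybe} evaluated on functions, which proves the first claim.

For $k\geq2$, take a point of $N$ at which two of the holonomies are Lorentz
transformations with different axes. There the vectors $\rho_\mu$ are linearly
independent, so a tensor $Z$ is determined by the numbers $Z(F_1,\dots,F_l)$.
The other two claims follow.
\end{proof}

The restriction on $k$ in the converse is needed. For $k=0$ the bracket is
zero. For $k=1$ the vectors $\rho_{P_a}$ span at most a plane, so the bracket
does not see the $PPP$-component of \eqref{eq:cdybe}. The next theorem has no
such restriction.

\begin{theorem}\label{thm:main}
For every admissible gauge fixing and all $n\geq2$, $g\geq0$, the bracket
$\{\,,\}_*$ with the data \eqref{eq:data} is a Poisson bracket on the whole of
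$U\times N$, and these data are a solution.
\end{theorem}

\begin{proof}
Add a puncture with an unrestricted holonomy $M_{n+1}$, and impose the same
gauge fixing conditions. The new constraint $C=1$ can be solved uniquely and
smoothly for $M_{n+1}$. Forgetting $M_{n+1}$ therefore identifies the new
constraint surface with $U\times N$. For functions that do not depend on
$M_{n+1}$, the two new ends contribute nothing to \eqref{eq:fr}. So by
Theorem~\ref{thm:dirac} the new Dirac bracket is $\{\,,\}_*$ on $U\times N$,
and by Theorem~\ref{thm:diracgen} it is a Poisson bracket.

The data are the same for all $n$ and $g$. We may thus take $k=2$, and then
Theorem~\ref{thm:jacobi} shows that they are a solution.
\end{proof}

This completes the proof of the first theorem of the introduction.

\section{Changes of gauge and standard solutions}
\label{sec:trafos}

\subsection{Dynamical transformations}

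For a smooth map $p:U\to G$ put $\theta_i=p^{-1}\partial_ip$. Following
\cite{EV,MS}, define
\begin{equation}\label{eq:trafo}
 r^p=(\Ad_p\oo\Ad_p)(r+x_i\wedge\theta_i),\qquad x_i^p=\Ad_px_i .
\end{equation}
We call $p$ \textbf{graded} if its Lorentz part depends only on $\psi$ and its
translation part is affine in $\alpha$. We also allow changes of variables
$s\mapsto y$ in which $y^1$ depends only on $\psi$ and $y^2$ is affine in
$\alpha$. These leave $r$, the tensor $x_i\oo\partial_i$ and hence the bracket
unchanged. Both operations take graded data to graded data, and we call data
\textbf{equivalent} if they are related by such operations.

Formula \eqref{eq:data} uses $\chi=\chi^\mu T_\mu$ only through the
$\ag$-valued covector $\dd\chi$ at $\sigma(s)$. This covector is characterised
by
\begin{equation}\label{eq:dchi}
 \dd\chi(\partial_i\sigma)=0,\qquad \dd\chi(\rho_\xi)=\xi .
\end{equation}
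So \eqref{eq:data} also assigns data to every conjugated slice
$p\sigma p^{-1}$.

\begin{lemma}\label{lem:trafo}\leavevmode
\begin{enumerate}
\item The map $(s,Y)\mapsto(s,p(s)Yp(s)^{-1})$ on $U\times N$ carries the
  bracket of $(r,x)$ to that of $(r^p,x^p)$. Hence \eqref{eq:trafo} takes
  solutions to solutions.
\item If $\sigma$ has the data $(r,x)$, then $p\sigma p^{-1}$ has the data
  $(r^p,x^p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The bivector of $\{\,,\}_*$ is that of $\{\,,\}_t$ plus
$\Lambda^{\mu\nu}\rho_\mu\oo\rho_\nu+\partial_i\wedge\rho_{x_i}$. The map
preserves $\{\,,\}_t$, sends $\rho_\xi$ to $\rho_{\Ad_p\xi}$, and sends
$\partial_i$ to $\partial_i-\rho_{\Ad_p\theta_i}$. Substitution gives
\eqref{eq:trafo}. The last claim follows from Theorem~\ref{thm:jacobi} with
$k=2$.

2. Fix $s$, and pull the covector of the new slice back to $\sigma(s)$ by
conjugation with the constant element $p(s)$. The result vanishes on
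$\partial_i\sigma-\rho_{\theta_i}$ and sends $\rho_\xi$ to $\Ad_p\xi$. It
therefore equals $\Ad_p(\dd\chi+\theta_i\,\dd s^i)$. Inserting this into
\eqref{eq:data} gives \eqref{eq:trafo}, because $\{\,,\}_t$ is invariant and
$\{\psi,\alpha\}_t=0$.
\end{proof}

A gauge fixing in \cite{MS} is required to meet every gauge orbit. For a
comparison we need only that two gauge fixings meet the same orbits.

\begin{theorem}\label{thm:related}
If two admissible gauge fixings meet the same $G$-orbits in $X$, then their
data are related by \eqref{eq:trafo} with a graded map $p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:slice}, $u_1$ and $u_2$ have different axes, so only the
identity commutes with both. As they have no common fixed vector either, the
stabiliser of $\sigma(s)$ is trivial. Since $\psi$ and $\alpha$ are invariant,
it follows that $(p,s)\mapsto p\sigma(s)p^{-1}$ is injective. By b) it is a
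local diffeomorphism $G\times U\to X$. So the second slice is
$\sigma'=p\sigma p^{-1}$ for a unique smooth map $p=(u,c)$.

Write $(u_l,b_l)$ and $(u_l',b_l')$, $l=1,2$, for the components of $\sigma$
and $\sigma'$. The Lorentz parts determine $u$, which therefore depends only on
$\psi$. The vector $c$ is the unique solution of $(1-u_l')c=b_l'-ub_l$,
$l=1,2$, and so is affine in $\alpha$. Now apply Lemma~\ref{lem:trafo}.
\end{proof}

\subsection{The two standard solutions}

\begin{lemma}\label{lem:linear}
Let $\Phi=M_2M_1$ be evaluated along a slice $\sigma$ with data $(r,x)$. Then
for all $a\in\ag$
\begin{equation}\label{eq:linear}
 \hat\Lambda\,(1-\Ad_\Phi)a
 =\tfrac12(1+\Ad_\Phi)a+\langle a,\Phi^{-1}\partial_i\Phi\rangle\,x_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=f(\Phi)$, where $f$ has gradient $a$ at the given point. By
\eqref{eq:dchi} and the first formula in \eqref{eq:moment},
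\[
 \dd F=\langle a,\Phi^{-1}\partial_i\Phi\rangle\,\dd s^i
 +\langle(1-\Ad_\Phi)a,T_\mu\rangle\,\dd\chi^\mu
\]
on the tangent space of $X$. Take the bracket $\{\,,\}_t$ with $\chi$. On the
left the second formula in \eqref{eq:moment} gives $\frac12(1+\Ad_\Phi)a$, and
on the right we use \eqref{eq:data}.
\end{proof}

Let $(J,P,\kappa)$ stand for $(J_0,P_0,1)$ or $(J_1,P_1,-1)$, so that
$\langle J,P\rangle=\kappa$. Then $\ah=\Span\{J,P\}$ is a Cartan subalgebra,
and $\ag=\ah\oplus\am$ with $\am=\ah^\perp$. On $\am$ we have
\[
 \ad_J=\iota,\qquad \iota^2=-\kappa,\qquad \ad_P=\epsilon\iota,\qquad
 \text{where } \epsilon J_a=P_a,\ \epsilon P_a=0 .
\]

\begin{theorem}\label{thm:standard}
Consider an admissible gauge fixing and an interval of values of $\psi$ on
which $u_2u_1$ is not parabolic. Over this interval the data are equivalent to
one of the following.
\begin{enumerate}
\item[a)] If $u_2u_1$ is elliptic, $x_1=P_0$, $x_2=J_0$ and
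\[
 r=t-\tfrac12\cot\tfrac{y^1}2\,(P_1\wedge J_2-P_2\wedge J_1)
 +\frac{y^2}{4\sin^2\frac{y^1}2}\,P_1\wedge P_2 .
\]
\item[b)] If $u_2u_1$ is hyperbolic, $x_1=P_1$, $x_2=J_1$ and
\[
 r=t-\tfrac12\coth\tfrac{y^1}2\,(P_0\wedge J_2-P_2\wedge J_0)
 +\frac{y^2}{4\sinh^2\frac{y^1}2}\,P_0\wedge P_2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Lemma~\ref{lem:slice}, $u_2u_1\neq1$. A Lorentz transformation depending
smoothly on $\psi$ moves its axis to the axis of $J$. The operator $1-u_2u_1$
is invertible on the orthogonal plane. So a translation, affine in $\alpha$,
moves the translation part of $\Phi$ onto the axis as well. By
Lemma~\ref{lem:trafo} we may thus assume
\[
 \Phi=e^{-\lambda},\qquad \lambda=\kappa(y^1J+y^2P),
\]
where $y^1$ depends only on $\psi$ and $y^2$ is affine in $\alpha$. Since
$\psi$ and $\alpha$ are locally functions of $\Phi$, the map $s\mapsto y$ has
invertible derivative. Being triangular, it is a change of variables over the
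whole interval, and we use $y$ from now on.

2. For $a=P$ and $a=J$, equation \eqref{eq:linear} gives $x_1=P$ and $x_2=J$.
For $a\in\am$ its last term vanishes, and $1-\Ad_\Phi$ is invertible on $\am$.
Hence
\[
 \hat\Lambda|_\am=\frac12\,\frac{1+e^{-\ad_\lambda}}{1-e^{-\ad_\lambda}}
 =v(y^1+\epsilon y^2)\,\iota=v(y^1)\ad_J+y^2v'(y^1)\ad_P,
\]
with $v(y)=-\frac12\cot\frac y2$ for $\kappa=1$ and
$v(y)=-\frac12\coth\frac y2$ for $\kappa=-1$. In terms of tensors, $\ad_{J_0}$
and $\ad_{P_0}$ are $P_1\wedge J_2-P_2\wedge J_1$ and $P_1\wedge P_2$, while
$\ad_{J_1}$ and $\ad_{P_1}$ are $P_0\wedge J_2-P_2\wedge J_0$ and
$P_0\wedge P_2$.

3. The skew operator $\hat\Lambda$ preserves $\am$ and hence $\ah$. So $r$
differs from the stated formula by a term $\omega\,P\wedge J$, and $\omega$
depends only on $y^1$ because the data are graded. For $p=\exp(y^2\omega P)$ we
have $x_i\wedge\theta_i=-\omega\,P\wedge J$, and $\Ad_p$ fixes $r$, $P$ and
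$J$. This transformation removes the term.
\end{proof}

Theorems~\ref{thm:related} and~\ref{thm:standard} prove the second theorem of
the introduction. The hypothesis of Theorem~\ref{thm:standard} is the condition
$\bq_\psi^2,\bq_\alpha^2\neq0$ of \cite{MS}. Indeed, by \eqref{eq:moment} and
\eqref{eq:data}, $-x_i$ is the gradient of $s^i$ at $\Phi$. So $x_1$ and $x_2$
are linearly independent and fixed by $\Ad_\Phi$, and therefore $\bq_\psi$ and
$\bq_\alpha$ are non-zero vectors on the axis of $u_2u_1$.

Solution a) is the solution $r_a$ of \cite[Lemma 4.11]{MS}, with $y^1$ shifted
by $\pi$. Their solution $r_b$ is obtained by taking
$v=-\frac12\tanh\frac y2$, and it is not equivalent to b). To see this, note
that the term $x_i\wedge\theta_i$ in \eqref{eq:trafo} does not affect the
bilinear form defined by $\Lambda$ on $\Span\{x_1,x_2\}^\perp$. The eigenvalues
$\pm v$ of the corresponding operator are thus invariants. But $|v|>\frac12$
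for $\coth$ and $|v|<\frac12$ for $\tanh$. The explicit example in
\cite[Section 4.3]{MS} agrees with b): for $\mu_1=\mu_2=\pi$ it has
$\bq_\psi=-\frac12\boldsymbol e_2$ and
$\boldsymbol w=-\coth\psi\,\boldsymbol e_2$.

\subsection{Solutions that need not come from gauge fixing}

The main results do not depend on this subsection. We include it because
\cite[Theorem 5.6]{MS} concerns arbitrary graded solutions. The following is
that theorem with its list of cases completed; compare \cite{MPS}.

\begin{theorem}\label{thm:abstract}
Let $I$ be an interval. Every graded solution on $I\times\RR$ with
$\bq_\psi^2,\bq_\alpha^2\neq0$ is equivalent to one with $x_1=P$, $x_2=J$ and
$\hat\Lambda=\ad_{vJ+wP}$, where one of the following holds:
\begin{enumerate}
\item[a)] $\kappa=1$, $v=-\frac12\cot\frac{y^1}2$ and $w=y^2v'$;
\item[b)] $\kappa=-1$, $v=-\frac12\coth\frac{y^1}2$ or
  $v=-\frac12\tanh\frac{y^1}2$, and $w=y^2v'$;
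\item[c)] $\kappa=-1$, $v=\pm\frac12$ and $w=c\,e^{\pm y^1}$ with $c\in\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The vectors $\bq_\psi$ and $\bq_\alpha$ are parallel and not lightlike. A
Lorentz transformation moves them onto the axis of $J$, and a translation
affine in $\alpha$ then removes the orthogonal part of $\bq_\theta$. So we may
assume $x_1=\beta P$ and $x_2=\gamma J+\delta P$, where $\beta,\gamma$ are
nowhere vanishing functions of $\psi$.

In \eqref{eq:compat}, the term $x_j\wedge\partial_jx_i$ lies in
$\ah\wedge\ah$, while $\ad_{x_i}r$ has no component there. Both terms therefore
vanish. This means that $r$ is $\ah$-invariant and that
$\beta\gamma'=\gamma\,\partial_\alpha\delta$. By the latter equation we can
define new variables through
\[
 \dd y^1=\frac{\dd\psi}\beta,\qquad
 \dd y^2=\frac{\dd\alpha}\gamma-\frac{\delta\,\dd\psi}{\beta\gamma},
\]
and in these variables $x_1=P$ and $x_2=J$.

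2. Since $\hat\Lambda$ commutes with $\ad_\ah$, it preserves $\ah$ and $\am$.
Its $\ah$-part is removed as in step 3 of the previous proof. The space $\am$
is free of rank one over the commutative algebra
$\Span\{1,\epsilon,\iota,\epsilon\iota\}$ generated by $\ad_\ah$. So
$\hat\Lambda|_\am$ lies in this algebra, and being skew it equals
$(v+\epsilon w)\iota$.

3. Pair \eqref{eq:cdybe} with $\xi\oo\zeta\oo h$, where $\xi,\zeta\in\am$ and
$h\in\ah$. The left-hand side gives
$\frac14\langle[\xi,\zeta],h\rangle
+\langle[\hat\Lambda\xi,\hat\Lambda\zeta],h\rangle$, and so
\[
 \langle x_i,h\rangle\,\partial_i\hat\Lambda
 =\bigl(\tfrac14-\hat\Lambda^2\bigr)\ad_h .
\]
For $h=J$ and $h=P$ this says
\[
 v'=v^2+\tfrac\kappa4,\qquad \partial_1w=2vw,\qquad \partial_2w=v'.
\]
The constant solutions $v$ give c). Otherwise $v'$ vanishes nowhere, and
$v''=2vv'$ shows that $w/v'-y^2$ is constant. After shifts of $y^1$ and $y^2$
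we obtain a) or b).
\end{proof}

\section{Conclusions and outlook}
\label{sec:outlook}

The dynamical $r$-matrix of a gauge fixing is given by the closed formula
\eqref{eq:data}. It satisfies the CDYBE because the bracket it defines is the
Dirac bracket of a surface with one more puncture. Its normal form is dictated
by the linear equation \eqref{eq:linear}, in which the classes $\mathcal C_1$
and $\mathcal C_2$ do not appear. Of the solutions in
Theorem~\ref{thm:abstract}, only those with $\cot$ and $\coth$ arise from gauge
fixing.

Theorems~\ref{thm:dirac}, \ref{thm:main} and~\ref{thm:related} and equation
\eqref{eq:linear} remain valid where $u_2u_1$ is parabolic. Only the passage to
a Cartan subalgebra fails there. Equation \eqref{eq:linear} may therefore be a
useful starting point for a normal form that covers the transition between the
two standard solutions.

\end{document}
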